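# A short proof of the Belgun–Moroianu–Semmelmann theorem on Killing forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compact simply connected symmetric space carries a non-parallel Killing $p$-form, $p\ge2$, if and only if it has a round sphere factor of dimension greater than $p$. We give a short local proof of this theorem that treats all spaces and all degrees at once. It rests on one curvature identity and on the fact that two oscillations with different frequencies cannot cancel. The same proof describes the Killing forms of degree at least two near any point of any Riemannian locally symmetric space.

## 1. Introduction

A $p$-form $u$ on a Riemannian manifold is a *Killing form* if the tensor $\nabla u$ is totally skew-symmetric.

**Theorem 1** (Belgun, Moroianu, Semmelmann [1]). *Let $p\ge2$. If a symmetric space of compact type carries a non-parallel Killing $p$-form, then its universal cover is isometric to $S^k\times N$, where $S^k$ is a round sphere, $k>p$, and $N$ may be a point. Conversely, every such product carries a non-parallel Killing $p$-form.*

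**Previous work.** The only earlier proof I know is the original one, which is still the source quoted in the recent papers [2, 6]. Its ingredients are:

1. a reduction to irreducible spaces, using the theorem of Moroianu and Semmelmann on compact products [5];
2. a separate $L^2$ argument for Kähler spaces;
3. a descending chain of parallel subbundles of $\Lambda^p\oplus\Lambda^{p+1}$, analysed by a double induction, the Casimir operator and Schur's lemma;
4. the irreducibility of the space of Weyl tensors, with an explicit computation in dimension four;
5. Obata's theorem, for $p=\dim M-1$.

Moroianu [4, Proposition 4.3] observed that this proof also covers compact irreducible locally symmetric spaces. For spaces of noncompact type, Stepanov and Tsyganok [7] give a vanishing theorem under an $L^q$ hypothesis.

**What is new.** The contribution of this note is a proof of Theorem 1 that needs none of the five ingredients above. It starts, as [1] does, from the Ricci identity for $u$; this is classical, see [8]. The new step is that $v=\nabla u$ satisfies
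$$v(X,Y,R_{X,Y}Z,\dots)=0$$
on every locally symmetric space. Along a geodesic, this identity splits according to the eigenvalues of the Jacobi operator. That produces a positive restricted root orthogonal to all the others, and hence a sphere factor.

We use no earlier result on Killing forms, no integration and no classification. The outside input is de Rham's theorem and the textbook facts on symmetric spaces stated at the beginning of Section 3. Sections 2 and 3 contain the whole proof. Section 4, which is not needed for Theorem 1, removes the compactness assumption.

**Conventions.** We put $R_{X,Y}=\nabla^2_{X,Y}-\nabla^2_{Y,X}$. The Jacobi operator $J_XY=R_{Y,X}X$ is symmetric. An endomorphism $A$ acts on forms by
$$(A\cdot\varphi)(Y_1,\dots,Y_p)=-\sum_i\varphi(Y_1,\dots,AY_i,\dots,Y_p).$$
Trailing dots stand for arbitrary further arguments, the same throughout an equation.

## 2. Two lemmas

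In this section $M$ is a Riemannian manifold with $\nabla R=0$, and $u$ is a Killing $p$-form with $p\ge2$. Thus $\nabla_Xu=X\lrcorner\, v$ for a $(p+1)$-form $v$.

**Lemma 1.** *For all tangent vectors $X,Y,Z$,*
$$(\nabla^2_{X,X}v)(X,Y,\dots)=-v(X,J_XY,\dots),\tag{1}$$
$$v(X,Y,R_{X,Y}Z,\dots)=0.\tag{2}$$

*Proof.* The Ricci identity reads $R_{X,Y}\cdot u=Y\lrcorner\,\nabla_Xv-X\lrcorner\,\nabla_Yv$. Inserting $X$ kills the last term, so
$$(\nabla_Xv)(Y,X,\dots)=(R_{X,Y}\cdot u)(X,\dots).$$
Differentiate in the direction $Z$ and use $\nabla R=0$:
$$(\nabla^2_{Z,X}v)(Y,X,\dots)=\bigl(R_{X,Y}\cdot(Z\lrcorner\, v)\bigr)(X,\dots).\tag{3}$$
For $Z=X$, the only term that survives on the right is $-v(X,R_{X,Y}X,\dots)=v(X,J_XY,\dots)$. This proves (1).

To prove (2), fix $X,Y,Z_1,\dots,Z_{p-1}$, write $A=R_{X,Y}$, and put
$$a_i=v(X,Y,Z_1,\dots,AZ_i,\dots,Z_{p-1}),$$
$$b=v(AX,Y,Z_1,\dots,Z_{p-1})+v(X,AY,Z_1,\dots,Z_{p-1}).$$
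We compute $b$ in two ways.

First, in (3) take $Z=Z_j$, and let the remaining arguments be $Y$ followed by the $Z_i$ with $i\ne j$. The left side vanishes because $Y$ occurs twice. Up to an overall sign, the right side is $b+\sum_{i\ne j}a_i$. This is zero for every $j$, so all the $a_j$ have the same value $a$, and
$$b=-(p-2)a.$$

Second, put $Z=Z_1$ and consider the 3-form $\omega=v(\cdot,\cdot,\cdot,Z_2,\dots,Z_{p-1})$. Taking $Y$ as the third argument in (1) shows that $\omega(X,Y,R_{X,Y}X)=0$ for all $X,Y$. Replace $X$ by $X+tZ$ and take the coefficient of $t$:
$$\omega(AX,Y,Z)=a+\omega(X,Y,R_{Z,Y}X).$$
Exchanging $X$ and $Y$ leaves $a$ unchanged and gives
$$\omega(X,AY,Z)=a+\omega(X,Y,R_{X,Z}Y).$$
By the Bianchi identity, $R_{Z,Y}X+R_{X,Z}Y=AZ$. Adding the two equations therefore gives
$$b=3a.$$
Hence $(p+1)a=0$, which is (2). ∎

**Lemma 2.** *Suppose $J_XY=\lambda Y$ and $J_XY'=\lambda'Y'$ with $\lambda\ne\lambda'$. Then, for every $Z$,*
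$$v(X,Y,R_{X,Y'}Z,\dots)=0,\tag{4}$$
$$v(X,Y,Y',\dots)=0.\tag{5}$$

*Proof.* Extend all vectors by parallel transport along the geodesic with initial velocity $X$. Since $R$ is parallel, the eigenvalue equations persist, and all arguments of $v$ in the functions
$$f=v(X,Y,R_{X,Y'}Z,\dots),\qquad h=v(X,Y',R_{X,Y}Z,\dots)$$
are parallel. By (1), $\ddot f=-\lambda f$ and $\ddot h=-\lambda'h$. Polarizing (2) in $Y$ gives $h=-f$. Thus $(\lambda-\lambda')f=0$, which proves (4).

For (5) we may assume by symmetry that $\lambda'\neq0$. Take $Z=X$ in (4) and use $R_{X,Y'}X=-\lambda'Y'$. ∎

## 3. Proof of Theorem 1

Pulling the form back to the universal cover, we may assume that $M$ is simply connected.

**Standard facts** [3, Chapters IV, V and VII]. Let $o\in M$ and $\mathfrak p=T_oM$. The holonomy group $K$ at $o$ is compact and connected and preserves $R$. Its Lie algebra $\mathfrak k$ is spanned by the operators $R_{X,Y}$. The brackets $[X,Y]=-R_{X,Y}$ and $[A,X]=AX$, for $X,Y\in\mathfrak p$ and $A\in\mathfrak k$, make $\mathfrak k\oplus\mathfrak p$ a Lie algebra.

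Let $\mathfrak a\subset\mathfrak p$ be a maximal abelian subspace. Simultaneous diagonalization of the operators $\operatorname{ad}H$, $H\in\mathfrak a$, gives the finite set $\Sigma=-\Sigma$ of restricted roots. We view the roots as nonzero vectors of $\mathfrak a$. They span $\mathfrak a$, because $M$ has no Euclidean factor. The set $\Sigma^+$ of positive roots contains one root from each pair $\pm\alpha$. There is an orthogonal decomposition
$$\mathfrak p=\mathfrak a\oplus\bigoplus_{\alpha\in\Sigma^+}\mathfrak p_\alpha,\qquad \mathfrak p_\alpha\ne0,$$
with the following properties.

- **(R1)** $R_{Y,H}H'=\langle\alpha,H\rangle\langle\alpha,H'\rangle\,Y$ for $Y\in\mathfrak p_\alpha$ and $H,H'\in\mathfrak a$.
- **(R2)** $[H,\mathfrak p_\alpha]=0$ if $H\in\mathfrak a$ is orthogonal to $\alpha$. Also $[\mathfrak p_\alpha,\mathfrak p_\beta]=0$ if $\alpha\ne\beta$ and neither $\alpha+\beta$ nor $\alpha-\beta$ is a root.

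**Step 1: a vector annihilated by many curvature operators.** Let $u$ be a non-parallel Killing $p$-form, and choose $o$ so that $v=\nabla u$ is nonzero at $o$. Choose $\mathfrak a$ to contain a vector whose contraction with $v$ is nonzero. For generic $X\in\mathfrak a$ we then have $X\lrcorner\, v\ne0$, and the numbers $\langle\alpha,X\rangle^2$, $\alpha\in\Sigma^+$, are nonzero and distinct. Fix such an $X$. By (R1), the eigenspaces of $J_X$ are $\mathfrak a=\ker J_X$ and the spaces $\mathfrak p_\alpha$.

By (5), the $p$-form $X\lrcorner\, v$ is the sum of its restrictions to these eigenspaces. Let $W$ be an eigenspace on which it is nonzero. In particular,
$$\dim W\ge p.$$
Choose $Y_1,\dots,Y_{p-1}\in W$ so that the vector $Z$ defined by
$$\langle Z,\cdot\,\rangle=v(X,Y_1,\,\cdot\,,Y_2,\dots,Y_{p-1})$$
is nonzero. By (5), $Z\in W$. By (4), $Z$ is orthogonal to the image of $R_{X,Y}$ for every $Y\in W^\perp$. Since $R_{X,Y}$ is skew-symmetric,
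$$R_{X,Y}Z=0\qquad\text{for all }Y\in W^\perp.\tag{6}$$

If $W=\mathfrak a$, then (6) and (R1) make $Z$ orthogonal to every root. This is impossible, since the roots span $\mathfrak a$. Hence $W=\mathfrak p_\alpha$ for some $\alpha\in\Sigma^+$.

**Step 2: $\alpha$ is orthogonal to every other positive root $\beta$.** Take $0\ne Y\in\mathfrak p_\beta$ and let $D=\operatorname{ad}X$. Then $D^2Z=-\lambda Z$ and $D^2Y=-\mu Y$, where $\lambda$ and $\mu$ are distinct and nonzero. Equation (6) says that $[DY,Z]=0$. Since $D$ is a derivation,
$$0=D^2[DY,Z]=-(\lambda+\mu)[DY,Z]-2\mu[Y,DZ],$$
so $[Y,DZ]=0$ as well. Consequently
$$0=D\bigl([DY,Z]-[Y,DZ]\bigr)=(\lambda-\mu)[Y,Z].$$
Thus $Z$ commutes with both $Y$ and $DY$, and hence with $[Y,DY]=R_{X,Y}Y$.

This last vector is killed by $D$, so it lies in $\ker J_X=\mathfrak a$. For $H\in\mathfrak a$, (R1) gives
$$\langle R_{X,Y}Y,H\rangle=\langle R_{Y,X}H,Y\rangle=\langle\beta,X\rangle\,|Y|^2\,\langle\beta,H\rangle .$$
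So $R_{X,Y}Y$ is a nonzero multiple of $\beta$, and $[Z,\beta]=0$. Therefore $0=R_{Z,\beta}\beta=\langle\alpha,\beta\rangle^2Z$, that is, $\alpha\perp\beta$.

**Step 3: the sphere.** Put $U=\mathbb R\alpha\oplus\mathfrak p_\alpha$, so that
$$U^\perp=(\mathfrak a\cap\alpha^\perp)\oplus\bigoplus_{\beta\in\Sigma^+\setminus\{\alpha\}}\mathfrak p_\beta .$$
For $\beta$ in this sum, the vectors $\alpha\pm\beta$ are neither orthogonal nor proportional to $\alpha$. By Step 2 they are not roots. Hence (R2) gives $[U,U^\perp]=0$. By the pair symmetry of $R$, this says that $\mathfrak k$ preserves $U$. De Rham's theorem gives $M=M'\times N$, where $M'$ is a simply connected symmetric space with $T_oM'=U$.

The orbit $K\alpha$ is a compact submanifold of the sphere of radius $|\alpha|$ in $U$. Its tangent space at $\alpha$ contains $R_{Y,\alpha}\alpha=|\alpha|^4Y$ for all $Y\in\mathfrak p_\alpha$. The orbit is therefore open and closed in that sphere, so it is the whole sphere. Thus $K$ moves every plane of $U$ to a plane containing $\alpha$, and such a plane has sectional curvature $|\alpha|^2$ by (R1). Hence $M'$ is a round sphere, of dimension
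$$k=1+\dim W>p.$$

**The converse.** Let $k>p$, and let $S^k\subset\mathbb R^{k+1}$ be centred at the origin, with position vector $x$. Put $\Omega=dx^1\wedge\dots\wedge dx^{p+1}$, and let $u$ be the restriction of $x\lrcorner\,\Omega$ to $S^k$. The second fundamental form takes values in $\mathbb Rx$, so $\nabla u$ is the restriction of $\Omega$. This is skew-symmetric, and it is nonzero where the sphere meets the $x^{k+1}$-axis. The pull-back of $u$ to $S^k\times N$ is a non-parallel Killing $p$-form. ∎

## 4. The local classification

Every Riemannian locally symmetric space is locally isometric to a simply connected symmetric space. The following statement therefore applies near any point of such a space. For globally defined forms on spaces of compact type, it is the description obtained in [1] with the help of [5]. I have not found it stated in the present generality.

**Theorem 2.** *Let $M=M_0\times M_1\times\dots\times M_r$ be the de Rham decomposition of a simply connected symmetric space, with $M_0$ Euclidean. Let $u$ be a Killing $p$-form, $p\ge2$, on a product $O_0\times\dots\times O_r$ of connected open sets $O_i\subset M_i$. Then $u$ is the sum of a parallel form and pull-backs of Killing forms from those $O_i$ that have constant curvature and dimension greater than $p$.*

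*Proof.* Section 2 is local, so it applies to $u$. Fix a point $o$ of the domain. The standard facts of Section 3 hold factor by factor, with two changes:

- The right side of (R1) has a minus sign when $\alpha$ belongs to a factor of noncompact type.
- The orthogonal complement of the roots in $\mathfrak a$ is $T_oM_0$.

Take any $\mathfrak a$, a generic $X\in\mathfrak a$, and any eigenspace $W$ of $J_X$ on which $X\lrcorner\, v$ is nonzero. If $W=\mathfrak a$, Step 1 shows that every vector $Z$ constructed there lies in $T_oM_0$. So this component of $X\lrcorner\, v$ lies in $\Lambda^pT_o^*M_0$. If $W=\mathfrak p_\alpha$, Steps 2 and 3 apply unchanged apart from signs. They show that $W$ is tangent to an irreducible factor of constant curvature $\pm|\alpha|^2$.

Let $I$ be the set of indices of the factors of constant curvature, including $0$. We have shown that
$$X\lrcorner\, v\in\bigoplus_{i\in I}\Lambda^pT_o^*M_i$$
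for generic $X\in\mathfrak a$, and hence for all $X\in\mathfrak a$. Every vector lies in some $\mathfrak a$, so this holds for all $X\in T_oM$. In particular, $v$ vanishes whenever two of its arguments are tangent to different factors. Since $o$ was arbitrary, $v=\sum_{i\in I}v_i$, where $v_i$ takes values in $\Lambda^{p+1}T^*M_i$. Only factors of dimension greater than $p$ can contribute.

The form $v=\frac1{p+1}du$ is closed. Evaluating $dv=0$ on $p+1$ vectors tangent to $M_i$ and one vector tangent to another factor shows that $v_i$ is the pull-back of a form on $O_i$. For each contributing $i$, let $u_i$ be the restriction of $u$ to one slice $O_i\times\{\text{point}\}$, and let $\pi_i$ be the projection to $O_i$. The slice is totally geodesic, so $u_i$ is Killing and $\nabla(\pi_i^*u_i)=v_i$. Therefore $u-\sum_i\pi_i^*u_i$ is parallel. ∎
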